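# Minimal massive supergravity with any number of supercharges

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that minimal massive gravity (MMG) has locally supersymmetric extensions with $\mathcal N=(p,q)$ for arbitrary $p$ and $q$. They are constructed to all orders in an expansion in fields around AdS$_3$, and describe Chern–Simons supergravity coupled to one long massive multiplet. The full nonlinear MMG action is their truncation to $O(p)\times O(q)$ singlets. All obstructions are removed by a Berezin integral, which we evaluate in closed form. For every $(p,q)$, an open set of the bulk and boundary unitary vacua of MMG becomes maximally supersymmetric, with a ghost-free spectrum. The construction also applies to higher order third-way models and to matter couplings.

## 1 Introduction

In three dimensions a graviton can be made to propagate without giving up general covariance. The oldest example is topologically massive gravity (TMG) [1]. Around AdS$_3$ its graviton has positive energy only when one of the boundary central charges is negative. Minimal massive gravity [2,3] has the same single graviton and avoids this clash. Its metric field equation does not follow from an action for the metric alone. It is consistent in the "third way": its divergence vanishes when the equation is used again.

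Deger, Geiller, Rosseel and Samtleben [4,5] found a simple action for MMG and for an infinite family of such models. They used it to construct an $\mathcal N=(1,0)$ extension of MMG, invariant through quartic order in the fermions. Supersymmetric solutions [6], higher-spin couplings [7] and higher order members of the family [8] have been studied since. Ref. [5] asks whether extended supersymmetry is possible and whether the number of supercharges is bounded. It also asks whether matter couplings and the higher order models, such as exotic massive gravity [9], can be made supersymmetric.

We are not aware of a published third-way supergravity with $\mathcal N>1$. For TMG there are superconformal constructions with extended supersymmetry [10,11]. The $\mathcal N=7$ theory was found at the linearized level in [12], where $\mathcal N=6$ was expected to be the nonlinear maximum.

In this paper we show that **in perturbation theory around AdS$_3$ there is no bound on $\mathcal N$**. Let $M$ be the graviton mass, $\ell$ the AdS radius and $\nu=|M|\ell$. Suppose that
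$$
\nu>\max(1,\,p-3),\qquad\text{and, if } q>0,\quad \nu\neq 1+\tfrac2n\quad(n=2,3,\dots). \tag{1.1}
$$
Then MMG has an $\mathcal N=(p,q)$ extension whose massive fields have spins $2,\frac32,\dots,2-\frac{p+q}2$. For a multiplet that also contains spins above two, the condition $\nu>p-3$ can be dropped.

We use the cohomological form of the Noether procedure [13–15] to couple the multiplet to the supergravity of [16]. The obstructions vanish because a long multiplet is a direct summand of a superfield. This is Higman's criterion, whose use for superalgebras is familiar from [17,18]. The integral we need is of the kind computed in [19].

The Lagrangians obtained are formal power series in the fields, with finitely many derivatives at each order. Their MMG truncation is exact. We do not claim that the series converge or can be brought to closed form, and our unitarity statements concern the spectrum around the vacuum.

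Section 2 rewrites MMG as Chern–Simons gravity coupled to a massive field. Section 3 states and proves the supersymmetrization theorem. Section 4 applies it to the AdS vacua of MMG and discusses unitarity.

We write Lorentz vectors as $A^a$, with $A\cdot B=A^aB_a$ and $(A\times B)^a=\varepsilon^a{}_{bc}A^bB^c$. Wedge products are implicit. We set $R[\omega]=d\omega+\frac12\omega\times\omega$ and $\mathrm{CS}[\omega]=\omega\cdot d\omega+\frac13\omega\cdot\omega\times\omega$.

## 2 Bosonic Lagrangians

### 2.1 Minimal massive gravity

The first order Lagrangian of [4,5] is
$$
L_{\rm MMG}=2e\cdot R[\omega]+\lambda\, e\cdot e\times e+\tau\, e\cdot D[\varpi]e+\kappa\,\mathrm{CS}[\varpi],\qquad \kappa\tau\neq0. \tag{2.1}
$$
In an AdS vacuum $e=E$, $\omega=\Omega$ and $\varpi=\Omega+\beta E$. The connections $A_\pm=\Omega\pm E/\ell$ are flat, and
$$
\tau=\kappa(\ell^{-2}-\beta^2),\qquad 3\lambda=\ell^{-2}-2\tau\beta. \tag{2.2}
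$$
Define $M=\beta-\tau$ and $\alpha=2\beta-\tau+1/\kappa$, so that $M^2-\ell^{-2}=-\tau\alpha$. We assume $\nu>1$, which is the no-tachyon condition and implies $\alpha\ne0$.

The substitution that diagonalizes the fluctuations in [5] can be used as an exact change of variables:
$$
e=E+f,\qquad \omega=\Omega+Mf,\qquad \varpi=\Omega+\beta E-f/\kappa. \tag{2.3}
$$
Here $E$, $\Omega$ and $f$ are unconstrained, and the determinant is $-\alpha$. With $D=D[\Omega]$, the term linear in $f$ is $2(\tau+M-\beta)f\cdot DE=0$. The coefficients of $f\cdot Df$, $E\cdot f\times f$ and $f\cdot f\times f$ are
$$
2M+\tau+\tfrac1\kappa,\qquad M^2+3\lambda+\tau\beta+\tfrac{\beta-2\tau}{\kappa},\qquad M^2+\lambda-\tfrac\tau\kappa-\tfrac1{3\kappa^2}.
$$
Using (2.2) and dropping exact forms, we find
$$
L_{\rm MMG}=k_+\mathrm{CS}[A_+]+k_-\mathrm{CS}[A_-]+\alpha\Big(f\cdot Df+M\,E\cdot f\times f+\tfrac{4M-\alpha}3\,f\cdot f\times f\Big). \tag{2.4}
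$$
The levels are $k_\pm=\frac12\big(\kappa\pm\ell(1+\kappa\beta)\big)$, and $k_+k_-=-\ell^2\kappa\alpha/4\neq0$.

On AdS the linear field equation is $Df+M\,E\times f=0$. Applying $D$ gives $(M^2-\ell^{-2})(E\times E)\times f=0$, so $f_{ab}$ is symmetric. Differentiating $E\cdot f=0$ then shows that it is traceless. Hence $f$ is an irreducible massive spin-2 field. We label the two $\mathfrak{sl}(2)$ factors so that its weights are
$$
h=\tfrac12(\nu+3),\qquad \bar h=\tfrac12(\nu-1). \tag{2.5}
$$

### 2.2 Higher order models and matter couplings

We will only use the general shape of (2.4). Consider any Lagrangian
$$
L_{\rm seed}=k_+\mathrm{CS}[A_+]+k_-\mathrm{CS}[A_-]+\sum_iL_i(\varphi_i)+O(\varphi^3),\qquad k_\pm\neq0, \tag{2.6}
$$
with finitely many fields $\varphi_i$. All terms after the first two are covariant under diffeomorphisms and local Lorentz transformations. Each $L_i$ is quadratic. On AdS, its field equations and their derivatives are equivalent to the equations (3.5) of an irreducible field of weights $h_i,\bar h_i>0$, with any auxiliary components vanishing.

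MMG coupled to massive matter is of this form after the substitution (2.3). So are the Chern–Simons-like theories, including TMG and the models of [8,9], in any AdS vacuum with $k_\pm\ne0$ and real, distinct masses $|M_i|\ell>1$.

To see the latter, write the one-forms as $a^r=\delta^r_\omega\Omega+c^rE+f^r$, where $c^r$ gives the vacuum and $g_{rs}$ is the kinetic matrix. At $f=0$ the field equations are $g_{rs}\big(\delta^s_\omega(R[\Omega]+\frac1{2\ell^2}E\times E)+c^sDE\big)$. Taking $f$ orthogonal to $\delta_\omega$ and $c$ with respect to $g$ therefore removes the linear term. Diagonalizing the mass matrix on this complement gives (2.6).

## 3 Supersymmetry

We now set $\ell=1$. Let $\mathfrak g=\mathfrak{osp}(p|2)\oplus\mathfrak{osp}(q|2)$, in the real form in which all supercharges square to positive energy. Its even part is $\mathfrak g_0$. The group $H$ is the Lorentz group times $O(p)\times O(q)$, and $\mathfrak h$ is its Lie algebra.

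We write a $\mathfrak g$-connection as $\mathcal A=E+\Gamma+\psi$, where $\Gamma$ is the $H$-connection and $\psi$ the gravitini. Let $L_{\rm CS}(\mathcal A)$ be its Chern–Simons Lagrangian with levels $k_\pm$ [16].

### 3.1 The supersymmetric Lagrangian

A long multiplet has components
$$
\Phi^{(r,\bar r)}\in\Lambda^r\mathbb R^p\otimes\Lambda^{\bar r}\mathbb R^q,\qquad\text{of weights }\big(h_0+\tfrac r2,\ \bar h_0+\tfrac{\bar r}2\big), \tag{3.1}
$$
with $0\le r\le p$ and $0\le\bar r\le q$. We place each seed field, of weights $(h,\bar h)$, at a corner of its own multiplet. For the first factor there are two choices:
$$
r=0:\quad h_0=h,\ \ x:=h;\qquad\qquad r=p:\quad h_0=h-\tfrac p2,\ \ x:=1-h. \tag{3.2}
$$
The second factor has the same two choices, which define $\bar h_0$ and $\bar x$. If $r=p$ we twist the action of $O(p)$ by the determinant, and similarly for $O(q)$. The seed field is then the only singlet in its multiplet. Finally, set
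$$
b_p(t)=\prod_{k=0}^{p-1}(t-1+k),\qquad b_0=1. \tag{3.3}
$$

**Theorem.** *Suppose that $h_0,\bar h_0>0$ for each multiplet, and that*
$$
b_p(x_{i_1}+\dots+x_{i_n})\;b_q(\bar x_{i_1}+\dots+\bar x_{i_n})\neq0 \tag{3.4}
$$
*for every list of $n\ge2$ seed fields, with repetitions allowed. Then there is a Lagrangian $L=L_{\rm CS}(\mathcal A)+O(\Phi^2)$, local at each order in the fields, with the following properties.*

1. *It is invariant to all orders under diffeomorphisms, local $H$ transformations and $(p,q)$ local supersymmetries, with $\delta\mathcal A=d\epsilon+[\mathcal A,\epsilon]+O(\Phi^2)$. The gauge algebra closes on shell.*
2. *The AdS vacuum preserves all of $\mathfrak g$. Its propagating fields are exactly the multiplets (3.1).*
3. *Setting all $O(p)\times O(q)$ non-singlets to zero gives exactly $L_{\rm seed}$.*

The truncation in (3) is to the fixed points of a symmetry. Every solution of the seed theory is therefore a solution of the supergravity.

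The rest of this section proves the theorem. We first construct the free multiplet, then derive two cohomological properties of it, and finally solve the master equation.

### 3.2 The free multiplet

**Lagrangians for the components.** Free massive fields and minimal multiplets in three dimensions were described in [20,21]. We need a formulation without gauge symmetry, which we now derive.

Let $\mathsf C,\bar{\mathsf C}$ be the two Casimir operators, with eigenvalues $h(h-1)$ and $\bar h(\bar h-1)$. Define $\mathcal D=\mathsf C-\bar{\mathsf C}$, which is the curl, and $\Sigma=2(\mathsf C+\bar{\mathsf C})+1$. Both are self-adjoint and commute with all covariant operators. Put $s=h-\bar h$ and $y=h+\bar h-1$. A field of weights $(h,\bar h)$ is a symmetric spinor of spin $|s|$ obeying
$$
\mathcal D\phi=sy\,\phi,\qquad \Sigma\phi=(s^2+y^2)\phi,\qquad \operatorname{div}\phi=0. \tag{3.5}
$$

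Let grad be the adjoint of div, and let $G_j=\mathcal D^2-j^2\Sigma+j^4$. The commutator of covariant derivatives gives the standard identities (see [22])
$$
\operatorname{grad}\operatorname{div}=a_jG_j\ \text{ on spin } j,\qquad \operatorname{div}\operatorname{grad}=a_jG_j\ \text{ on spin } j-1, \tag{3.6}
$$
for $j\geq1$, with real $a_j\neq0$. In addition $G_{1/2}=0$ on spin $\frac12$ and $\mathcal D=0$ on spin $0$.

For $s=0$ we take the Lagrangian $\phi(\Sigma-y^2)\phi$, and for $|s|=\frac12$ we take $\phi(\mathcal D-sy)\phi$.

For $|s|\ge1$ put $P=\mathcal D-sy$. The condition $h,\bar h>0$ means $y>|s|-1$. Let $j$ run over the positive values among $|s|-1,|s|-2,\dots$. Iterating (3.6) shows that $\prod_jG_j$ vanishes on spin $|s|-1$, after multiplication by $\mathcal D$ if $s$ is an integer. Modulo $P$, the operator $\Sigma$ therefore obeys a polynomial equation with the distinct roots $j^2+s^2y^2/j^2$. At each root
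$$
G_{|s|}=s^2(j^2-s^2)(y^2/j^2-1)<0.
$$
By Lagrange interpolation there are real polynomials $U(\Sigma)$ and $Y(\mathcal D,\Sigma)$ such that
$$
U^2\operatorname{div}\operatorname{grad}-PY=\pm1\qquad\text{on spin }|s|-1. \tag{3.7}
$$
With an auxiliary field $\chi$ of spin $|s|-1$, we take
$$
L=\tfrac12\phi P\phi+\chi\,U\operatorname{div}\phi+\tfrac12\chi Y\chi. \tag{3.8}
$$
The field equations are $P\phi+\operatorname{grad}U\chi=0$ and $U\operatorname{div}\phi+Y\chi=0$. Apply $U\operatorname{div}$ to the first and subtract $P$ times the second. By (3.7) this gives $\chi=0$. Then $\operatorname{div}\phi$ is annihilated by both $P$ and $U$, so it vanishes by (3.7). The equation for $\Sigma$ follows from (3.6).

For the seed fields we keep the given Lagrangians $L_i$. Let $K$ be the total kinetic operator, with a nonzero coefficient for each component still to be fixed. Solutions obey a wave equation, so none has compact support. Hence for any differential operator $X$,
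$$
KX=0\ \text{ or }\ XK=0\quad\Longrightarrow\quad X=0. \tag{3.9}
$$

**On-shell jets.** Let $J(h,\bar h)$ be the span of a field and its covariant derivatives at a point, modulo the field equations. It is a $\mathfrak g_0$-module in which translations act as $\nabla_a$. By (3.5) it is spanned by totally symmetrized derivatives. It therefore contains each Lorentz spin $|s|,|s|+1,\dots$ at most once.

Take two commuting spinors $z^\alpha,w^\alpha$, on which the two $\mathfrak{sl}(2)$ factors act. Consider polynomials in $z,w$ times powers of $\langle zw\rangle=z^1w^2-z^2w^1$, homogeneous of degrees $(-2h,-2\bar h)$. This space contains each spin $|s|,|s|+1,\dots$ exactly once. Its lowest spin obeys (3.5), so $J(h,\bar h)$ maps to it.

The highest weight vectors are $(z^1)^m(w^1)^{m'}\langle zw\rangle^a$ with $a=-2h-m<0$. The raising translation $z^1\partial/\partial z^2-w^1\partial/\partial w^2$ maps each to $-2a$ times the next. The map is therefore onto, and so it is an isomorphism.

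Now adjoin odd variables $\vartheta^I$ and $\bar\vartheta^{\bar I}$. Let $J$ be the corresponding space of functions of degree $-2h_0$ in $(z,\vartheta)$ and $-2\bar h_0$ in $(w,\bar\vartheta)$. The linear action on $\mathbb R^{2|p}$ and $\mathbb R^{2|q}$ makes $J$ a $\mathfrak g$-module, with supercharges
$$
Q^I_\alpha=z_\alpha\frac{\partial}{\partial\vartheta^I}\pm\vartheta^I\frac{\partial}{\partial z^\alpha}\equiv Q^-+Q^+, \tag{3.10}
$$
and similarly for $\bar Q$. The signs fix the real form and play no role until section 4.2.

Expanding in $\vartheta,\bar\vartheta$ gives precisely the jets of the fields (3.1). For a Killing spinor $\epsilon$, the rule $\delta_\epsilon\Phi=\epsilon Q\Phi$ thus maps solutions to solutions and represents $\mathfrak g$ on shell.

**Invariance of the free action.** We take the parameters anticommuting, so that all operators are even. If a differential operator $B$ preserves solutions, then $KB=B'K$, where $B'$ is unique by (3.9). Set $B^\ddagger=(B')^\dagger$.

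Since $KB^\ddagger=B^\dagger K$, the operation $\ddagger$ is an involution on such operators. It reverses products, and it preserves the operators $XK$ that vanish on shell. Moreover $K(B-B^\ddagger)$ is antisymmetric, so $B-B^\ddagger$ is a symmetry of the action. It is therefore enough to arrange $(\epsilon Q)^\ddagger=-\epsilon Q$ on shell.

Consider two neighboring components in the grid (3.1). Their spins differ by $\frac12$. By $H$-covariance, the variation of the lower spin into the higher one is unique on shell up to a factor: it is the contraction of $\epsilon$ with the undifferentiated field. Applying $\ddagger$ gives uniqueness in the opposite direction too. On each edge of the grid we thus have
$$
(\epsilon Q^-)^\ddagger=u\,\epsilon Q^+,\qquad u\ne0.
$$
Apply $\ddagger$ to $\epsilon Q^-\,\bar\epsilon\bar Q^-=\bar\epsilon\bar Q^-\,\epsilon Q^-\ne0$. This shows that the product of the $u$'s is the same along the two paths around each square.

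Rescaling the component Lagrangians multiplies each $u$ by the ratio of the coefficients at the ends of its edge. We can therefore set every $u=-1$ while keeping the coefficient of the seed field fixed. The free action is then invariant under $\frac12\big(\epsilon Q-(\epsilon Q)^\ddagger\big)$, which agrees with $\epsilon Q$ on shell. We denote this transformation by $\delta_\epsilon$ from now on.

### 3.3 A Berezin integral

Let $J$ now be the sum over all multiplets. Let $J_{\rm seed}\subset J$ be the jets of the seed fields, and $\pi$ the projector onto them. The cohomology $H^*(\mathfrak g,H;W)$ is that of $H$-invariant, $W$-valued polynomials in a ghost $c\in\mathfrak g/\mathfrak h$, with the Chevalley–Eilenberg differential. We show that for $n\geq 2$:

**(A)** $H^4(\mathfrak g,H;\mathrm{Sym}^nJ)=0$.

**(B)** Every cochain of degree three for $(\mathfrak g_0,H)$ with values in $\mathrm{Sym}^nJ_{\rm seed}$ is obtained from a $\mathfrak g$-cocycle by restricting $c$ to $\mathfrak g_0$ and applying $\pi$.

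Let $G\supset G_0$ be the supergroup and its even part. The coset $G/G_0$ is purely odd. We describe the first factor, since the second is identical. Write the exponential of an odd generator as a block matrix on $\mathbb R^{2|p}$:
$$
\mathsf u=\begin{pmatrix}\rho\,\mathbf 1_2&\mathsf b\\ \theta&\mathsf d\end{pmatrix},\qquad \rho^2=1-\theta_1\cdot\theta_2. \tag{3.11}
$$
The upper left block is a multiple of the identity because $\theta^I_\alpha\theta^I_\beta\propto\varepsilon_{\alpha\beta}$. The inverse $\mathsf u^{-1}$ has the same upper left block.

The first two columns form a frame $X_1,X_2$ with $\langle X_1,X_2\rangle=1$, and $G/G_0$ is the space of such frames modulo $SL(2)$. The measure $d^{4|2p}X\,\delta(\langle X_1,X_2\rangle-1)$ is invariant. Its even part is $\rho^3d\rho$ times the Haar measure of $SL(2)$. The invariant measure on the coset is therefore $d\mu=\rho^2d^{2p}\theta$. With a suitable normalization,
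$$
\int d\mu\;\rho^{-2t}\propto\int d^{2p}\theta\,(1-\theta_1\cdot\theta_2)^{1-t}\quad\Longrightarrow\quad\int d\mu\;\rho^{-2t}=b_p(t). \tag{3.12}
$$

Next we compute the matrix element of $\mathsf u$ on a seed component, given by a function $F(z)$ of degree $-2h$. If $r=0$, substituting $\mathsf u(z,0)$ gives $F(\rho z)=\rho^{-2h}F$.

If $r=p$, the element is $\delta^p(\vartheta)F(z)$. After the substitution, the coefficient of $\delta^p(\vartheta)$ is
$$
\det\mathsf d\;F\big((\rho-\mathsf b\,\mathsf d^{-1}\theta)z\big).
$$
The Schur complement is the inverse of the upper left block of $\mathsf u^{-1}$, so it equals $\rho^{-1}$. The condition $\operatorname{Ber}\mathsf u=1$ gives $\det\mathsf d=\rho^{-2}$. The result is $\rho^{2h-2}F$. In both cases, including the second factor,
$$
\pi\,\mathsf u^{\pm1}\pi=\rho^{-2x}\bar\rho^{-2\bar x}\,\pi. \tag{3.13}
$$

*Proof of (A).* Let $\mathcal O$ be the functions on $G/G_0$. For one multiplet, the map $v\mapsto\mathsf u\pi\mathsf u^{-1}v$ from $J$ to $\mathcal O\otimes J$ is equivariant, and so is $\int d\mu$. Their composite is a scalar on each component, since each is generated by an $H$-representation that occurs only once in $J$. These scalars agree because $Q^-$ and $\bar Q^-$ connect neighboring components.

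By (3.12) and (3.13), the common value is $b_p(2x)b_q(2\bar x)\ne0$. Thus $J$ is a direct summand of $\mathcal O\otimes J$. It follows that $\mathrm{Sym}^nJ$ is a direct summand of $\mathcal O\otimes J^{\otimes n}$.

Shapiro's lemma states that $H^*(\mathfrak g,H;\mathcal O\otimes W)=H^*(\mathfrak g_0,H;W)$. The right side vanishes in degree four, because $\mathfrak g_0/\mathfrak h$ is three-dimensional. This proves (A).

*Proof of (B).* Let the Chevalley–Eilenberg differential $\partial$ act on $\theta$ through the action of $\mathfrak g$ on the coset. Then
$$
c_\theta=\mathsf u^{-1}c\,\mathsf u+\mathsf u^{-1}\partial\mathsf u
$$
lies in $\mathfrak g_0$ and obeys $\partial c_\theta=-\frac12[c_\theta,c_\theta]$. Also $(\partial+c)\,\mathsf u=\mathsf u\,(\partial+c_\theta)$. Since $d\mu$ is invariant, the map
$$
V\longmapsto \widehat V(c)=\int d\mu\;\mathsf u\cdot V(c_\theta) \tag{3.14}
$$
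takes $\mathfrak g_0$-cocycles to $\mathfrak g$-cocycles. Every $V$ of degree three is a $\mathfrak g_0$-cocycle.

For $c\in\mathfrak g_0$ we have $c_\theta=c$. If $V$ is multilinear in the seed fields $i_1,\dots,i_n$, equations (3.12) and (3.13) give
$$
\pi\widehat V\big|_{\mathfrak g_0}=b_p\Big(\sum_k x_{i_k}\Big)\,b_q\Big(\sum_k\bar x_{i_k}\Big)\,V. \tag{3.15}
$$
The coefficient is nonzero by (3.4), which proves (B).

### 3.4 Coupling to supergravity

We use the antifield formalism [14]. The ghosts for diffeomorphisms, $H$ and supersymmetry are $\xi$, $\Lambda$ and $\epsilon$. Let $\mathcal F_0$ be the curvature of the $\mathfrak g_0$-connection $E+\Gamma$.

The *covariant variables* are the frame components of $\mathcal F_0$, $\psi$, $\epsilon$, $\Phi$ and all antifields, together with their independent covariant derivatives. A *covariant functional* is the integral of $\det E$ times an $H$-invariant formal series in these variables, polynomial in each degree. We look for a solution of $(S,S)=0$ of the form
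$$
S=S_{\rm kin}+\int L_{\rm CS}+\text{covariant functional}. \tag{3.16}
$$
Here $S_{\rm kin}$ is the standard term that generates diffeomorphisms and $H$ on all fields. Its bracket with a covariant functional only replaces $\xi^*$ and $\Lambda^*$ by the corresponding covariant generators. All obstructions are therefore covariant.

At linear order around AdS, the BRST differential acts on the covariant variables as follows:

- $\psi$ goes to the Killing spinor operator acting on $\epsilon$.
- The antifields of $\mathcal A$ go to the linearized curvatures.
- The antifields of the ghosts go to the Bianchi identities.
- $\Phi^*$ goes to $K\Phi$.

By the Poincaré lemma for a flat connection, and by (3.9),
$$
\text{the cohomology of this linear complex is spanned by the undifferentiated }\epsilon\text{ and by }J. \tag{3.17}
$$

Give $\Phi$ and $\Phi^*$ weight one and all other variables weight zero. Expand $S=S_0+S_2+S_3+\dots$ in the weight. The antibracket is $(\,,)_{\mathcal A}+(\,,)_\Phi$, where the first part preserves the weight and the second lowers it by two.

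**Weight zero.** $S_0$ is the master action of Chern–Simons supergravity. It can be taken of the form (3.16) by the usual induction on the antifield number [23]. Indeed, (3.17) makes the Koszul–Tate differential acyclic on covariant functions. Each obstruction contains $\epsilon$, so it can be reconstructed from its variational derivative with respect to $\epsilon$, to which this acyclicity applies.

**Weight two.** We must solve
$$
(S_0,S_2)_{\mathcal A}+\tfrac12(S_2,S_2)_\Phi=0. \tag{3.18}
$$
Start from the weight two part of $S_{\rm kin}$ plus a covariantization of $\frac12\int\Phi K\Phi$, using the given $L_i$ for the seed fields. Expand in the number $m$ of covariant variables of weight zero.

Let $\mathfrak s_0$ be the part of the differential that preserves $m$. By the Jacobi identity, the lowest unsolved order of (3.18) is an $\mathfrak s_0$-cocycle of ghost number one.

The cohomology of $\mathfrak s_0$ is unchanged if we take $\epsilon$ to be a Killing spinor and set the other weight zero variables to zero. To see this, integrate by parts until one of the two massive fields carries no derivatives. Then filter by the number of $\Phi^*$ and apply (3.17) to the weight zero variables. Symmetrization in the two massive fields is a projector that commutes with this restriction.

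What remains are functionals of the types $\epsilon^m\Phi\Phi$, $\epsilon^m\Phi^*\Phi$ and $\epsilon^m\Phi^*\Phi^*$. We treat each $m$ in turn.

- **$m=1$.** By section 3.2, $\int\Phi^*\delta_\epsilon\Phi$ is a cocycle. We add its lift to $S_2$. The lift includes the coupling of $\psi$ to the supercurrent.
- **$m=2$.** The obstruction is $\int\Phi^*B\Phi$, where $B$ is $\delta_\epsilon^2$ minus the $\mathfrak g_0$ transformation prescribed by the algebra. It vanishes on shell because $J$ is a $\mathfrak g$-module, so $B=XK$. The cocycle condition reads $K(X+X^\dagger)K=0$. By (3.9), $X$ is antisymmetric. The obstruction is then the variation of a multiple of $\int\Phi^*X\Phi^*$.
- **$m=3$.** The obstruction is $\int\Phi^*X\Phi^*$. It is closed only if $XK=0$, so it vanishes.
- **$m\ge4$.** There is no functional of ghost number one.

Hence $S_2$ exists. A ghost number zero term with neither $\psi$ nor $\epsilon$ is annihilated by $\mathfrak s_0$ and can be omitted from the corrections. The singlet part of the quadratic Lagrangian is therefore exactly $\sum_iL_i$.

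### 3.5 Interactions to all orders

By (3.18), the operator $\mathfrak s=(S_0,\cdot)_{\mathcal A}+(S_2,\cdot)_\Phi$ is nilpotent. We first show that on covariant functionals of weight $n>0$ and ghost number $g$,
$$
H^g(\mathfrak s)\cong H^{g+3}(\mathfrak g,H;\mathrm{Sym}^nJ). \tag{3.19}
$$
The argument follows the method of [15].

Adjoin the generators $\hat E^a=E^a_\mu(dx^\mu+\xi^\mu)$ to the covariant variables. Let $\mathcal C$ be the space of $H$-invariant series of weight $n$ in all these generators, graded by form degree plus ghost number. It is preserved by $\tilde{\mathfrak s}=\mathfrak s+d$. Indeed, $d$ and the terms containing $\xi$ or $\Lambda$ combine into $\hat E^a\nabla_a$ and an $H$-rotation, and the rotation acts trivially on invariants.

The part of $\tilde{\mathfrak s}$ that raises the number of $\hat E$'s is the covariant exterior derivative. Consider it at lowest polynomial degree and at highest order in derivatives of the massive fields. There it is multiplication by $\hat E^a(k_1+\dots+k_n)_a$, where $k_i$ is the derivative acting on the $i$-th massive field. This is a Koszul complex, exact below form degree three.

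By induction on both orders, the exterior derivative is exact below degree three as well. Integrating the coefficient of $\hat E^3$ therefore identifies $H^{g+3}(\mathcal C,\tilde{\mathfrak s})$ with $H^g(\mathfrak s)$.

Now expand $\tilde{\mathfrak s}$ in the polynomial degree, counting $\hat E$ too. Its linear part annihilates $\hat E$. By (3.17), the cohomology of this part consists of the invariant series in $\hat E$, $\epsilon$ and $J$. The other parts raise the degree, so the homological perturbation lemma [24] gives a differential on this smaller space with the same cohomology as $\mathcal C$.

An element of the smaller space with weight $n$ and total degree $k$ has polynomial degree exactly $n+k$. Only the quadratic part of $\tilde{\mathfrak s}$ can therefore contribute. That part encodes the brackets of $\mathfrak g$ and its action on $J$. It is the Chevalley–Eilenberg differential with $c=(\hat E,\epsilon)$, which proves (3.19).

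We also need to know how (3.19) acts on singlets. The perturbation lemma completes a cocycle by terms in the image of the contracting homotopy. Each such term contains $\psi$ or an antifield, and at ghost number zero an antifield is accompanied by $\epsilon$. These terms therefore drop out of the singlet sector.

We can now complete the induction. Suppose that the master equation holds below weight $n\ge3$, and that the singlet Lagrangian agrees with $L_{\rm seed}$ below weight $n$. The next equation is
$$
\mathfrak sS_n=-\tfrac12\sum_{\substack{i+j=n\\ i,j\ge2}}(S_i,S_j)_{\mathcal A}-\tfrac12\sum_{\substack{i+j=n+2\\ i,j\ge3}}(S_i,S_j)_\Phi. \tag{3.20}
$$
The right side is covariant, has ghost number one, and is closed by the Jacobi identity. By (3.19) and (A) it is exact, so a solution $S_n$ exists.

The singlet part of $S_n$ contains no $\epsilon$, and hence no antifields. Let $\Delta_n$ be the weight $n$ term of $L_{\rm seed}$ minus this singlet part. On the shell $\mathcal F_0=0$, $K\Phi=0$, it defines a cochain of the kind considered in (B). By (B) and (3.19), there is an $\mathfrak s$-cocycle $Z$ whose singlet part agrees with $\Delta_n$ on that shell.

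The remainder is a combination of $\mathcal F_0$ and the field equations of the $L_i$. Replacing these by the corresponding antifields gives a functional $Z'$ such that the singlet part of $\mathfrak sZ'$ equals the remainder. Then $S_n+Z+\mathfrak sZ'$ solves (3.20) and has the required singlet part.

This constructs $S$ to all orders. Its antifield independent part is $L$, and the master equation gives property (1). There is no term of weight one, so the vacuum and the spectrum are those of $S_0+S_2$, which gives (2). Property (3) holds by construction. The theorem is proved.

## 4 AdS vacua

### 4.1 Parameter space

Apply the theorem to (2.4), with the graviton at the corner $(r,\bar r)=(p,0)$. By (2.5) and (3.2),
$$
h_0=\tfrac12(\nu+3-p),\qquad x=-\tfrac12(\nu+1),\qquad \bar h_0=\bar x=\tfrac12(\nu-1). \tag{4.1}
$$
Positivity of $h_0$ and $\bar h_0$ is the first condition in (1.1). For $n\ge2$ it implies $nx\le-(\nu+1)<2-p$, so every factor of $b_p(nx)$ is negative. Since $n\bar x>0$, the polynomial $b_q(n\bar x)$ vanishes only if $q>0$ and $n\bar x=1$. This is the second condition in (1.1).

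With $\mathcal N=p+q$, the multiplet has $\binom{\mathcal N}{k}$ states of spin $2-k/2$. For $\mathcal N\le7$ the MMG graviton is its only field of spin two or higher. For $\mathcal N=8$ it also contains a graviton of opposite helicity. These are the AdS counterparts of the multiplets listed in [12].

If the graviton is placed at $(0,0)$ instead, then $h_0=x=h>2$ and the first factor imposes no condition. In particular, **every MMG model with a non-tachyonic AdS vacuum has an $\mathcal N=(p,0)$ extension for every $p$.**

The same conditions apply to TMG. Its $\mathcal N=7$ extension therefore exists around AdS to all orders. Our construction does not use the off-shell Weyl multiplet, whose additional gravitino at $\mathcal N=7$ is the difficulty noted in [12].

For the higher order models of section 2.2, place every graviton at $(0,0)$. If all masses satisfy $|M_i|\ell>2$, then all $x_i$ and $\bar x_i$ exceed $\frac12$, and (3.4) holds for every $(p,q)$. Any ghosts of the bosonic model remain present.

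### 4.2 Unitarity analysis

The levels $k_\pm$ are those of MMG, so the classical central charges are unchanged. It remains to check the signs of the kinetic terms fixed in section 3.2.

The positive frequency modes of the components, with the falloff given by their weights, form the lowest weight $\mathfrak g$-module on a primary of weights $(h_0,\bar h_0)$. This primary is invariant under $\mathfrak{so}(p)\oplus\mathfrak{so}(q)$. If $h_0+\bar h_0>1$, the symplectic current decays fast enough to define a finite, conserved Hermitian form on these modes. The form is $\mathfrak g$-invariant because the free action is.

The $\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$ primary of the component $(r,\bar r)$ is obtained by acting with $r+\bar r$ distinct raising supercharges. We have $\{Q^I_{1/2},Q^J_{-1/2}\}=2\delta^{IJ}L_0+T^{IJ}$, and the R-symmetry generators $T^{IJ}$ do not contribute for distinct indices. The norm relative to the lowest state is therefore
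$$
\prod_{k=0}^{r-1}(2h_0+k)\prod_{k=0}^{\bar r-1}(2\bar h_0+k)>0. \tag{4.2}
$$
All massive fields thus have the same sign of energy as the graviton. For the multiplet (4.1), the condition $h_0+\bar h_0>1$ reads $\nu>p/2$. For the corner $(0,0)$ it is automatic.

In [5] the bulk and boundary unitary vacua of MMG, with the appropriate overall sign of the action, are parametrized by $\eta<0$ and $\kappa\tau<0$. In terms of $a=-\eta>0$ and $t=-1/(\kappa\tau)>0$, their mass is
$$
\nu=\frac{a+t/a+2}{|a-t/a|}. \tag{4.3}
$$
This takes every value in $(1,\infty)$. For every $(p,q)$, conditions (1.1) and $\nu>p/2$ therefore hold on a nonempty open subset of the unitary region. There the vacuum preserves all supercharges, both central charges are positive, and the massive multiplet has neither ghosts nor tachyons.

## 5 Conclusions

We have extended minimal massive supergravity from $\mathcal N=(1,0)$ to arbitrary $\mathcal N=(p,q)$, to all orders in the fields around AdS$_3$. Neither third-way consistency nor linearized unitarity bounds the number of supercharges. The same theorem gives supersymmetric matter couplings and supersymmetric higher order models.

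Several questions remain open.

- The $\mathcal N=1$ action of [5] is of first order and exact in the bosonic fields. Our proof does not bound the number of derivatives uniformly in the order. It would be interesting to know for which $(p,q)$ the series has a finite form, and whether the number of degrees of freedom is preserved beyond perturbation theory.
- The action of [5] has no gaps at $\nu=1+2/n$. The exclusion of these values in (1.1) may therefore be removable by using the special form of the MMG vertices.
- Our analysis is classical. In the quantum theory the R-symmetry levels are quantized for $p\ge3$ or $q\ge3$, which will restrict the central charges.

## References

[1] S. Deser, R. Jackiw and S. Templeton, *Topologically massive gauge theories*, Annals Phys. 140 (1982) 372.

[2] E. Bergshoeff, O. Hohm, W. Merbis, A. Routh and P. Townsend, *Minimal massive 3D gravity*, arXiv:1404.2867.

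[3] A. Arvanitakis and P. Townsend, *Minimal massive 3D gravity unitarity redux*, arXiv:1411.1970.

[4] N. S. Deger, M. Geiller, J. Rosseel and H. Samtleben, *Minimal massive supergravity*, arXiv:2206.00675.

[5] N. S. Deger, M. Geiller, J. Rosseel and H. Samtleben, *Minimal massive supergravity and new theories of massive gravity*, arXiv:2312.12387.

[6] N. S. Deger, J. Rosseel and H. Samtleben, *The general supersymmetric solution of minimal massive supergravity*, arXiv:2410.07964.

[7] F. Ciceri, N. S. Deger, B. Duboeuf and H. Samtleben, *Minimal massive gravity coupled to higher spins*, arXiv:2608.00185.

[8] M. Cvitan, N. S. Deger, J. Hammoud and J. Rosseel, *Third-way extensions of 3D topologically massive and general massive gravities*, arXiv:2612.18484.

[9] M. Ozkan, Y. Pang and P. Townsend, *Exotic massive 3D gravity*, arXiv:1806.04179.

[10] S. Kuzenko and J. Novak, *Supergravity-matter actions in three dimensions and Chern-Simons terms*, arXiv:1401.2307.

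[11] F. Lauf and I. Sachs, *On topologically massive gravity with extended supersymmetry*, arXiv:1605.00103.

[12] E. Bergshoeff, O. Hohm, J. Rosseel and P. Townsend, *On maximal massive 3D supergravity*, arXiv:1007.4075.

[13] G. Barnich and M. Henneaux, *Consistent couplings between fields with a gauge freedom and deformations of the master equation*, hep-th/9304057.

[14] G. Barnich, F. Brandt and M. Henneaux, *Local BRST cohomology in gauge theories*, hep-th/0002245.

[15] F. Brandt, *Local BRST cohomology and covariance*, hep-th/9604025.

[16] A. Achúcarro and P. Townsend, *A Chern-Simons action for three-dimensional anti-de Sitter supergravity theories*, Phys. Lett. B 180 (1986) 89.

[17] M. Gorelik, *Strongly typical representations of the basic classical Lie superalgebras*, J. Amer. Math. Soc. 15 (2002) 167.

[18] V. Serganova and A. Sherman, *Splitting quasireductive supergroups and volumes of supergrassmannians*, arXiv:2206.07693.

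[19] T. Voronov, *On volumes of classical supermanifolds*, arXiv:1503.06542.

[20] I. Tyutin and M. Vasiliev, *Lagrangian formulation of irreducible massive fields of arbitrary spin in 2+1 dimensions*, hep-th/9704132.

[21] I. Buchbinder, T. Snegirev and Yu. Zinoviev, *Lagrangian description of massive higher spin supermultiplets in AdS$_3$ space*, arXiv:1705.06163.

[22] D. Hutchings, S. Kuzenko and M. Ponds, *AdS (super)projectors in three dimensions and partial masslessness*, arXiv:2107.12201.

[23] M. Henneaux, *Spacetime locality of the BRST formalism*, Commun. Math. Phys. 140 (1991) 1.

[24] M. Crainic, *On the perturbation lemma, and deformations*, math/0403266.
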